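\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\op}{\operatorname}

\title[The Gow--Murray theorem]{A short proof of the Gow--Murray theorem on quadratic principal indecomposable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gow and Murray showed that character values at real elements of odd order decide whether a principal indecomposable module of a finite group in characteristic $2$ carries a non-degenerate invariant quadratic form. They deduced that such modules are as numerous as the strongly real classes of odd order elements.

We prove both results by two short cancellations in the group algebra and the orthogonality relations. The same argument matches self-dual principal indecomposable modules with real classes of odd order elements so that partners are inverted by the same involutions.
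\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a maximal ideal, containing $2$, of the ring $\mathbb A$ of algebraic integers. Write $R$ for the localisation of $\mathbb A$ at this ideal, $J$ for the maximal ideal of $R$, and $k=R/J$. Monic polynomials over $R$ split, so $R$ is Henselian and idempotents lift from $kG$ to $RG$. A quadratic form $Q$ over $R$ or $k$ is \emph{non-degenerate} if its polarization $Q(u+v)-Q(u)-Q(v)$ identifies the module with its dual. Modules with a $G$-invariant form of this kind are of \emph{quadratic type}.

Each principal indecomposable $RG$-module $P$ has an ordinary character $\Phi$ and a unique simple quotient $M$, its head. We call the Brauer character $\varphi$ of $M$ the irreducible Brauer character of $P$.

An element of $G$ is \emph{$2$-regular} if it has odd order, and \emph{real} if it is conjugate to its inverse. A real element $g$ is \emph{strongly real} if $tgt=g^{-1}$ for some $t$ with $t^2=1$, and \emph{weakly real} otherwise. Thus $g$ is strongly real exactly when $g=ts$ with $t^2=s^2=1$.

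Our purpose is to give a short proof of the main theorem of \cite{GM}.

\begin{Theorem}[Gow--Murray]\label{T:main}
For a self-dual principal indecomposable $RG$-module $P$, with character $\Phi$ and irreducible Brauer character $\varphi$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $P$ is of quadratic type;
\item[(ii)] some strongly real $2$-regular element $g$ has $\varphi(g)\notin2R$;
\item[(iii)] every weakly real $2$-regular element $g$ has $\Phi(g)/|\op{C}_G(g)|\in2R$.
\end{itemize}
They are also equivalent to each of the following:
\begin{itemize}
\item[(i$'$)] the $kG$-module $P/JP$ is of quadratic type;
\item[(ii$'$)] some strongly real $2$-regular element $g$ has $\varphi(g)/2\notin\mathbb A$.
\end{itemize}
\end{Theorem}

\begin{Corollary}[Gow--Murray]\label{C:count}
Up to isomorphism, there are as many principal indecomposable $RG$-modules of quadratic type as there are strongly real $2$-regular classes in $G$.
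\end{Corollary}

If $|G|$ is odd, the only real element is $1$ and the only self-dual principal indecomposable module is $R$. The statements then require the convention that the trivial module, with the form $u\mapsto u^2$, counts as quadratic, and with this convention they are trivial. \emph{From now on $|G|$ is even.} Every strongly real element is then inverted by an involution, that is, by an element of order exactly $2$.

The proof in \cite{GM} transfers forms between $G$ and its $\mathbb R$-elementary subgroups, along summands of odd multiplicity. It draws on Fong's Lemma, Green's divisibility theorem for character values, and criteria for quadratic type due to Gow and Willems \cite{GW} and Murray \cite{M16}. None of these is needed here. Instead we observe that a non-degenerate symmetric form factors a primitive idempotent into two symmetric elements (Lemma \ref{L:factor}). Each direction of the theorem then comes from a sum whose terms cancel in pairs (Lemmas \ref{L:weak} and \ref{L:strong}). The proof is complete at the end of Section \ref{S:type}. Section \ref{S:inv} adds a refinement of the Corollary.

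\section{Invariant forms on principal indecomposable modules}

The forms $B_x$ below, and the special role of $B_t$ for an involution $t$, come from earlier work: see \cite{GW}, \cite{M16} and \cite[Lemma 4]{GM}. Bilinear forms on the span of the involutions were related to principal indecomposable modules in \cite{M07}. We prove everything that we need about forms.

From the general theory \cite{NT} we use the following. A principal indecomposable module is isomorphic to $RGe$ for some primitive idempotent $e\in RG$, and is determined by its head. Writing a bar for reduction modulo $J$, the module $kG\bar e$ has the unique maximal submodule $\op{Rad}(kG)\bar e$, and a simple module $M$ is its head if and only if $eM\ne0$. Finally, $RGe$ is self-dual if and only if its head is, which happens if and only if its irreducible Brauer character is real-valued.

For $u=\sum_gu_gg$ in $RG$ or $kG$, put $u^o=\sum_gu_gg^{-1}$, so that $(uv)^o=v^ou^o$. Call $u$ \emph{symmetric} if $u^o=u$. Define
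$$
\langle u,v\rangle=\sum_{g\in G}u_gv_g,\qquad B_x(u,v)=\langle ux,v\rangle.
$$
These forms are invariant under left multiplication by $G$, and $\langle ux,v\rangle=\langle u,vx^o\rangle$.

\begin{Lemma}\label{L:forms}
Let $e\in kG$ be an idempotent. Then $kGe^o$ is dual to $kGe$, and each $G$-invariant bilinear form on $kGe$ is the restriction of $B_x$ for a unique $x\in ekGe^o$. The form is symmetric if and only if $x$ is. It is non-degenerate if and only if $u\mapsto ux$ is a bijection $kGe\to kGe^o$.
\end{Lemma}

\begin{proof}
An element $u$ is orthogonal to $kGe$ under $\langle\,,\rangle$ exactly when $ue^o=0$, and likewise with $e$ and $e^o$ exchanged. So $\langle\,,\rangle$ pairs $kGe^o$ perfectly with $kGe$. Invariant forms on $kGe$ therefore correspond to homomorphisms $kGe\to kGe^o$, and these are the right multiplications by elements of $ekGe^o$. The transpose of $B_x$ is $B_{x^o}$, and $x^o$ also lies in $ekGe^o$.
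\end{proof}

\begin{Lemma}\label{L:factor}
Let $e\in kG$ be an idempotent, and suppose that $B_x$, with $x\in ekGe^o$, is symmetric and non-degenerate on $kGe$. Then $e=xy$, where both $x$ and $y\in e^okGe$ are symmetric.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:forms}, $x=x^o$ and $u\mapsto ux$ is an isomorphism $kGe\to kGe^o$. Its inverse is right multiplication by some $y\in e^okGe$, so $xy=e$. As $y^o\in e^okGe$ too,
\[
y^o=y^oe=y^oxy=(xy)^oy=e^oy=y.\qedhere
\]
\end{proof}

For an involution $t$, define a $G$-invariant quadratic form on $RG$ by
$$
Q_t(u)=\tfrac12B_t(u,u)=\sum_{\{g,gt\}}u_gu_{gt},
$$
the sum running over the left cosets of $\langle t\rangle$. It takes values in $R$, and its polarization is $B_t$.

\begin{Lemma}\label{L:Qt}
Let $e\in RG$ be a primitive idempotent, $t$ an involution and $M$ a simple $kG$-module. If $ete^oM\ne0$, then $RGe$ has head $M$ and $Q_t$ is non-degenerate on $RGe$.
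\end{Lemma}

\begin{proof}
The head is $M$ because $eM\ne0$. Non-degeneracy can be tested modulo $J$, and on $kG\bar e$ the form $B_t$ agrees with $B_x$, where $x=\bar et\bar e^o$. Since $xM\ne0$, we have $x\notin\op{Rad}(kG)$. So the image of the map $kG\bar e\to kG\bar e^o$, $u\mapsto ux$, is not contained in the unique maximal submodule of $kG\bar e^o$. The map is therefore onto. The two modules have the same dimension, so it is bijective, and Lemma \ref{L:forms} applies.
\end{proof}

\section{Character values at weakly and strongly real elements}

In this section $P$ is a self-dual principal indecomposable $RG$-module, with $\Phi$, $M$ and $\varphi$ as in the introduction. For a conjugacy class $K$ and $u$ in $RG$ or $kG$, put $\kappa_K(u)=\sum_{h\in K}u_h$. We begin with a classical formula.

\begin{Lemma}\label{L:class}
If $P\cong RGe$ and $g$ lies in the class $K$, then
$$
\frac{\Phi(g^{-1})}{|\op{C}_G(g)|}=\kappa_K(e).
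$$
In particular this quotient belongs to $R$.
\end{Lemma}

\begin{proof}
The map $u\mapsto g^{-1}ue$ on $RG$ acts as $g^{-1}$ on $RGe$ and kills $RG(1-e)$, so its trace is $\Phi(g^{-1})$. In the basis $G$ its trace is $\sum_{a\in G}e_{a^{-1}ga}=|\op{C}_G(g)|\,\kappa_K(e)$.
\end{proof}

The next two lemmas take the place of \cite[Lemmas 10 and 12]{GM}.

\begin{Lemma}\label{L:weak}
If $P/JP$ is of quadratic type and $g$ is weakly real, then $\Phi(g)/|\op{C}_G(g)|\in J$.
\end{Lemma}

\begin{proof}
Let $K$ be a real class and let $x,y\in kG$ be symmetric. Then $\kappa_K(xy)$ is the sum of $x_ay_b$ over the pairs $(a,b)\in G\times G$ with $ab\in K$. The map $(a,b)\mapsto(a^{-1},b^{-1})$ permutes these pairs, because $a^{-1}b^{-1}$ is conjugate to $(ab)^{-1}$, and it preserves $x_ay_b$. Orbits of length $2$ contribute $0$ in $k$, so
\begin{equation}\label{E:pairs}
\kappa_K(xy)=\sum_{\substack{ab\in K\\ a^2=b^2=1}}x_ay_b.
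\end{equation}
When $K$ is the class of the weakly real element $g$, this sum is empty.

Now write $P\cong RGe$. The polarization of a quadratic form is symmetric, so Lemmas \ref{L:forms} and \ref{L:factor} give $\bar e=xy$ with $x$ and $y$ symmetric. Hence $\kappa_K(\bar e)=0$, and Lemma \ref{L:class} finishes the proof.
\end{proof}

\begin{Lemma}\label{L:strong}
Let $g$ be a $2$-regular element inverted by an involution $t$. If $\varphi(g)\notin J$, then $Q_t$ is non-degenerate on $RGe$ for some primitive idempotent $e$ with $RGe\cong P$. In particular $P$ is of quadratic type.
\end{Lemma}

\begin{proof}
Let $\tau(u)\in k$ be the trace of $u\in RG$ on $M$. Then $\tau(g)=\varphi(g)+J$ is non-zero. Also $\tau(u^o)=\tau(u)$, since $M$ is self-dual. Write $g=ts$, where $s^2=1$, and write $1=e_1+\dots+e_m$ as a sum of primitive idempotents of $RG$. Then
$$
\tau(g)=\sum_{i,j}\tau(e_ite_j^os).
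$$
The terms indexed by $(i,j)$ and $(j,i)$ are equal, for
$$
\tau(e_ite_j^os)=\tau\big((e_ite_j^os)^o\big)=\tau(se_jte_i^o)=\tau(e_jte_i^os).
$$
So the terms with $i\ne j$ cancel, and $\tau(e_ite_i^os)\ne0$ for some $i$. Thus $e_ite_i^oM\ne0$, and Lemma \ref{L:Qt} applies to $e=e_i$.
\end{proof}

\section{The modules of quadratic type and their number}\label{S:type}

Let $g_i$ run over representatives of the $2$-regular classes, and $P_j$ over the principal indecomposable $RG$-modules, with characters $\Phi_j$ and irreducible Brauer characters $\varphi_j$. The orthogonality relations \cite[Theorem 2.13]{N} say that the square matrices with entries
$$
X_{ij}=\frac{\Phi_j(g_i^{-1})}{|\op{C}_G(g_i)|},\qquad Y_{ji}=\varphi_j(g_i)
$$
are inverse to each other. By Lemma \ref{L:class}, all entries lie in $R$.

We discard the non-real indices, as in \cite[Section 5]{GM}. If $P_j$ and $P_{j'}$ are self-dual, a class and its inverse contribute equally to $\sum_iY_{ji}X_{ij'}$. If $g_i$ and $g_{i'}$ are real, a module and its dual contribute equally to $\sum_jX_{ij}Y_{ji'}$. So for such indices
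\begin{equation}\label{E:orth}
\sum_{g_i\text{ real}}Y_{ji}X_{ij'}\equiv\delta_{jj'},\qquad
\sum_{P_j\text{ self-dual}}X_{ij}Y_{ji'}\equiv\delta_{ii'}\pmod J.
\end{equation}

To compare $J$, $2R$ and $2\mathbb A$, let $\zeta$ be a root of unity whose order is the odd part of $|G|$. Then $\mathbb Z[\zeta]$ contains all character values at $2$-regular elements, and $2$ is unramified in it. This has two consequences. First, $J\cap\mathbb Q(\zeta)\subseteq2R$. Second, $2\mathbb Z[\zeta]$ is the intersection of the Galois conjugates of the prime ideal $J\cap\mathbb Z[\zeta]$.

\begin{proof}[Proof of Theorem \ref{T:main}]
(i)$\Rightarrow$(i$'$). Reduce the form modulo $J$.

(i$'$)$\Rightarrow$(iii). By Lemma \ref{L:weak}, the quotient in (iii) lies in $J\cap\mathbb Q(\zeta)\subseteq2R$.

(iii)$\Rightarrow$(ii). By \eqref{E:orth}, there is a real $2$-regular $g$ such that neither $\varphi(g)$ nor $\Phi(g)/|\op{C}_G(g)|$ lies in $J$. By (iii), $g$ is strongly real.

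(ii)$\Rightarrow$(ii$'$). This holds because $\mathbb A\subseteq R$.

(ii$'$)$\Rightarrow$(i). As $\varphi(g)\notin2\mathbb Z[\zeta]$, some Galois conjugate of $\varphi(g)$ lies outside $J$. That conjugate is $\varphi(g^n)$ for some integer $n$. An involution inverting $g$ also inverts $g^n$, so Lemma \ref{L:strong} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:count}]
This step follows \cite[Section 5]{GM}. Let $X_0$ and $Y_0$ be the submatrices of $X$ and $Y$, reduced modulo $J$, which are indexed by the strongly real classes and the modules of quadratic type. Such modules are self-dual.

If $P_{j'}$ is of quadratic type, the weakly real classes contribute nothing to the first congruence in \eqref{E:orth}, by Lemma \ref{L:weak}. So $Y_0X_0=I$. If $g_{i'}$ is strongly real, the modules not of quadratic type contribute nothing to the second, by Lemma \ref{L:strong}. So $X_0Y_0=I$. Hence $X_0$ is square.
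\end{proof}

\section{Involutions inverting a module or a class}\label{S:inv}

Borrowing a term from \cite{GM}, we say that an involution $t$ \emph{inverts} $P$ if $Q_t$ is non-degenerate on $RGe$ for some primitive idempotent $e$ with $RGe\cong P$. By Lemma \ref{L:strong} and the proof of Theorem \ref{T:main}, the modules of quadratic type are exactly those inverted by some involution. So the following statement refines Corollary \ref{C:count}.

\begin{Theorem}
There is a bijection $K\mapsto P_K$ from the real $2$-regular classes of\/ $G$ to the isomorphism classes of self-dual principal indecomposable $RG$-modules such that an involution inverts $P_K$ if and only if it inverts an element of $K$.
\end{Theorem}

\begin{proof}
Consider only real $g_i$ and self-dual $P_j$. Let $S_i$ be the set of involutions which invert a conjugate of $g_i$, and $T_j$ the set of those which invert $P_j$. If $Y_{ji}\notin J$, then $S_i\subseteq T_j$ by Lemma \ref{L:strong}.

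If $X_{ij}\notin J$, then $T_j\subseteq S_i$. This is essentially \cite[Lemma 11]{GM}, and can be seen directly as follows. Take $t\in T_j$, with idempotent $e$, and let $K$ be the class of $g_i$. Lemma \ref{L:factor}, for $x=\bar et\bar e^o$, gives $\bar e=\bar ety$ with $y\in\bar e^okG\bar e$ symmetric. Since $\kappa_K(uv)=\kappa_K(vu)$, Lemma \ref{L:class} gives
$$
0\ne\kappa_K(\bar e)=\kappa_K(ty\bar e)=\kappa_K(ty).
$$
By \eqref{E:pairs}, $tb\in K$ for some $b$ with $b^2=1$. As $t$ inverts $tb$, we get $t\in S_i$.

By \eqref{E:orth}, the submatrices of $X$ and $Y$ on our indices are square and invertible modulo $J$. Choose a term outside $J$ in the expansion of each determinant. This yields bijections $\rho$ and $\pi$ from classes to modules with $X_{i,\rho(i)}\notin J$ and $Y_{\pi(i),i}\notin J$ for all $i$. Thus
$$
T_{\rho(i)}\subseteq S_i\subseteq T_{\pi(i)}.
$$
But $\sum_i|T_{\rho(i)}|=\sum_i|T_{\pi(i)}|$, so all these inclusions are equalities, and $\pi$ is the required bijection.
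\end{proof}

\end{document}
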